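\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Subspaces of $\ell_1$ with the extension property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the subspaces $E$ of $\ell_1$ such that every bounded operator from $E$ into a $C(K)$-space extends to $\ell_1$. This holds if and only if $\ell_1/E$ satisfies an $L_1$-inequality for martingales, and if and only if $\ell_1/E$ is isomorphic to a complemented subspace of a member of an explicit family of spaces of Bourgain--Delbaen type. No unconditionality is assumed. It follows that $\ell_1/E$ has the Radon--Nikod\'ym property, so Kalton's very strong Schur property is not sufficient. We also construct such an $E$ together with an operator from $E$ into an isometric predual of $\ell_1$ which has no extension.
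\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a closed subspace of a Banach space $X$. The pair $(E,X)$ has the \emph{extension property} (EP) if every bounded operator from $E$ into a $C(K)$-space extends to $X$. For $X=\ell_1$ the basic result is due to Johnson and Zippin \cite{JZ}.

\begin{Thm}\label{JZ}
The pair $(E,\ell_1)$ has (EP) for every weak$^*$-closed subspace $E$ of $\ell_1=c_0^*$.
\end{Thm}

Whether $(E,\ell_1)$ has (EP) depends only on the isomorphism class of $Y=\ell_1/E$. When it does, we call $Y$ a \emph{JZ-space}. Thus Theorem \ref{JZ} says that duals of subspaces of $c_0$ are JZ-spaces. Kalton \cite{K1} took up the converse problem. He proved that every JZ-space has a tree property which he called the very strong Schur property. He also proved that a JZ-space with an unconditional finite-dimensional decomposition is isomorphic to the dual of a subspace of $c_0$. Related obstructions and extension theorems appear in \cite{CCKY} and \cite{K3}. Zippin \cite{Z} and Castillo and Moreno \cite{CM} gave necessary and sufficient conditions in terms of continuous selections, but these do not describe the geometry of $Y$.

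We give two descriptions of the JZ-spaces, valid for all separable $Y$ (Theorem \ref{main}). The first is an inequality inside $Y$. It asks for finite-dimensional subspaces $E_1\subset E_2\subset\cdots$ with dense union, and a constant $C$, such that every martingale with $M_0=0$ and with $M_k$ taking values in $E_k$ can be written as
\[
M_n=\sum_{k=1}^nD_k,\qquad \sum_{k=1}^n\E\|D_k\|\le C\,\E\|M_n\|,
\]
where $D_k$ takes values in $E_k$ and has conditional mean zero at time $k-1$. Unlike martingale differences, the $D_k$ may depend on the future.

The second description is structural. To each separable space $V$ and each $0<\eps\le1$ we attach a space $\mathcal B_\eps(V)$, built by a Bourgain--Delbaen recursion, which maps onto $V$ with an $\mathcal L_\infty$ kernel. Up to isomorphism, the JZ-spaces are exactly the complemented subspaces of the spaces $\mathcal B_\eps(V)$.

The inequality implies the Radon--Nikod\'ym property, which rules out some spaces with the very strong Schur property. In the other direction, we show that the Lipschitz-free space over $(M,d^\alpha)$ is a JZ-space for every separable metric space $(M,d)$ and every $0<\alpha<1$.

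One might hope for a simpler list, generated from the duals of subspaces of $c_0$ by twisted sums and complemented subspaces. Our second main result excludes this. Theorem \ref{JZ} remains true for operators into any $\mathcal L_\infty$-space \cite{CMS}, and this stronger conclusion survives those operations. But we find a subspace $E$ of $\ell_1$ with (EP), and an operator from $E$ into an isometric predual of $\ell_1$, which does not extend (Theorem \ref{separation}). So the extension property in $\ell_1$ depends on more than the local structure of $C(K)$, even its isometric local structure.

The proofs pass through a game on finite-dimensional dual spaces, which is a non-anticipating form of the selection criteria mentioned above. The spaces $\mathcal B_\eps(V)$ come from using the positions of this game as coordinates in the scheme of Bourgain and Delbaen \cite{BD}; compare also \cite{BP}. For Theorem \ref{separation} we need a stable version of the theorem of Benyamini and Lindenstrauss \cite{BL} that some isometric predual of $\ell_1$ is not complemented in any $C(K)$-space. Our predual is modeled on theirs. The stability comes from a gluing lemma for approximately consistent measures.

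\section{Preliminary results}\label{prelim}

All spaces are real. We write $\Ext(Y,X)=0$ if every exact sequence $0\to X\to Z\to Y\to0$ of Banach spaces splits. The following facts are standard; see \cite{CC}.

\begin{enumerate}
\item[(a)] If $Y=\ell_1/E$, then $\Ext(Y,X)=0$ if and only if every operator $E\to X$ extends to $\ell_1$.
\item[(b)] For fixed $X$, the class of spaces $Y$ with $\Ext(Y,X)=0$ is closed under complemented subspaces and twisted sums.
\item[(c)] If the kernel of a surjection $Z\to Y$ is an $\mathcal L_\infty$-space, then the surjection has linear sections over the finite-dimensional subspaces of $Y$, with uniformly bounded norms.
\end{enumerate}

An operator from a separable space into $C(K)$ takes its values in a subalgebra $C(K_0)$ with $K_0$ metrizable. By Milutin's theorem, $C(K_0)$ is isomorphic to a complemented subspace of $C(\Delta)$, where $\Delta$ is the Cantor set. Hence a separable space $Y$ is a JZ-space if and only if $\Ext(Y,C(\Delta))=0$.

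A \emph{chain} in $Y$ is a sequence $E_1\subset E_2\subset\cdots$ of finite-dimensional subspaces with dense union. We write $u|_k$ for the restriction of a linear map $u$ to $E_k$.

\begin{Lem}\label{perturb}
Let $(E_k)$ be a chain in $Y$, let $h:\bigcup E_k\to X$ be linear, and let $X_0$ be a dense linear subspace of $X$. For every $\delta>0$ there is a linear map $h':\bigcup E_k\to X_0$ with $\|h'y-hy\|\le\delta\|y\|$ for all $y$.
\end{Lem}

\begin{proof}
The usual triangular process gives a biorthogonal system $(y_i,y_i^*)$ in $Y\times Y^*$ such that the $y_i$ span $\bigcup E_k$. Choose $h'y_i\in X_0$ within $2^{-i}\delta/\|y_i^*\|$ of $hy_i$.
\end{proof}

\begin{Lem}\label{cocycle}
Suppose $\Ext(Y,X)=0$ and $(E_k)$ is a chain in $Y$. Let $x_k:E_k\to X$ be operators with $\|x_l|_k-x_k\|\le1$ for $k<l$. Then there is a linear map $h:\bigcup E_k\to X$ with $\sup_k\|h|_k-x_k\|<\infty$.
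\end{Lem}

\begin{proof}
Let $Z$ be the completion of $X\oplus\bigcup E_k$ under the norm
\[
\|(x,y)\|=\max\bigl(\|y\|,\ \limsup_l\|x-x_ly\|\bigr).
\]
Then $X$ is a subspace of $Z$. For $y\in E_k$ we have $\|(x_ky,y)\|=\|y\|$, so $Z/X=Y$. A bounded linear section $\sigma:Y\to Z$ has the form $\sigma y=(hy,y)$ on $\bigcup E_k$, and $\|h|_k-x_k\|\le\|\sigma\|+1$.
\end{proof}

\section{Steerable chains and martingales}\label{steer}

Let $(E_k)$ be a chain. A finite or infinite sequence $d_1,d_2,\dots$ with $d_k\in E_k^*$ is a \emph{drift of size $a$} if
\[
\Bigl\|\sum_{j=k}^l d_j|_k\Bigr\|\le a\qquad(k\le l).
\]
A finite drift remains a drift of size $a$ when zeros are appended.

The chain is \emph{$C$-steerable} if one can assign to every finite drift $(d_1,\dots,d_{k-1})$ of size $1$, including the empty one, a functional $\beta_k(d_1,\dots,d_{k-1})\in E_k^*$ of norm at most $C$, in such a way that
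\begin{equation}\label{rule}
\beta_{k+1}(d_1,\dots,d_k)|_k=\beta_k(d_1,\dots,d_{k-1})+d_k .
\end{equation}
Thus we build a functional one step at a time, an opponent keeps perturbing the part already built, and we must keep the norm bounded. By scaling, drifts of size $a$ are then answered by functionals of norm at most $aC$.

Next let $\Omega$ be a finite probability space with a filtration $\mathcal F_0\subset\dots\subset\mathcal F_n=2^\Omega$ and conditional expectations $\E_k$. We say that $(E_k)$ satisfies the \emph{martingale inequality} with constant $C$ if the following holds for all such filtrations. Whenever $(M_k)_{k=0}^n$ is a martingale with $M_0=0$ and $M_k(\Omega)\subset E_k$, there are $D_k:\Omega\to E_k$ such that
\begin{equation}\label{mart}
\E_{k-1}D_k=0,\qquad M_n=\sum_{k=1}^nD_k,\qquad \sum_{k=1}^n\E\|D_k\|\le C\,\E\|M_n\|.
\end{equation}

For example, take the chain $[e_1,\dots,e_k]$ in $\ell_1$. One steers by extending by zero, and \eqref{mart} holds with $D_k=e_k^*(M_n)e_k$.

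\begin{Prop}\label{duality}
A $C$-steerable chain satisfies the martingale inequality with constant $2C+1$. A chain which satisfies the martingale inequality with constant $C$ is $(C+1)$-steerable.
\end{Prop}

\begin{proof}
For a given filtration put $\mathcal D_k=\{D\in L_1(\Omega;E_k):\E_{k-1}D=0\}$. The terminal values of the martingales in question form the space $\mathcal M=\mathcal D_1+\dots+\mathcal D_n$. The annihilator of $\mathcal D_k$ in $L_\infty(\Omega;E_k^*)$ consists of the $\mathcal F_{k-1}$-measurable functions. By duality, \eqref{mart} is equivalent to the following statement: a linear functional on $\mathcal M$ of norm at most $1$ on each $\mathcal D_k$ has norm at most $C$.

Suppose the chain is $C$-steerable. Let $\varphi$ have norm at most $1$ on each $\mathcal D_k$, and represent it by some $g:\Omega\to E_n^*$. By the Hahn--Banach theorem there are $\mathcal F_{k-1}$-measurable $x_k:\Omega\to E_k^*$ with $\|g|_k-x_k\|_\infty\le1$. At each point of $\Omega$, the functionals $d_k=x_{k+1}|_k-x_k$ form a drift of size $2$. Let $\beta_k$ be the responses. They are $\mathcal F_{k-1}$-measurable and bounded by $2C$. By \eqref{rule}, the function $h=x_n-\beta_n$ satisfies $h|_k=x_k-\beta_k$ for every $k$, so it annihilates $\mathcal M$. Hence $\varphi$ is also represented by $g-h$, and $\|g-h\|_\infty\le 1+2C$.

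Conversely, assume the martingale inequality. By Tychonoff's theorem it suffices to define the responses on the initial segments of finitely many drifts of size $1$. We may assume that these all have length $n-1$. Let $\Omega$ be this set of drifts, with the uniform probability. Let $\mathcal F_k$ be generated by $d_1,\dots,d_k$ for $k<n$, and let $\mathcal F_n=\mathcal F_{n-1}$. Fix linear extension maps $\iota_k:E_k^*\to E_{k+1}^*$ and put
\begin{equation}\label{integrate}
x_1=0,\qquad x_{k+1}=\iota_k(x_k+d_k).
\end{equation}
Then $x_k$ is $\mathcal F_{k-1}$-measurable and $\|x_n|_k-x_k\|_\infty\le1$. So the functional represented by $x_n$ has norm at most $1$ on each $\mathcal D_k$, and therefore norm at most $C$ on $\mathcal M$. Hence there is $h:\Omega\to E_n^*$ which annihilates $\mathcal M$ and satisfies $\|x_n-h\|_\infty\le C$. The functions $\beta_k=x_k-h|_k$ are $\mathcal F_{k-1}$-measurable, are bounded by $C+1$, and satisfy \eqref{rule}.
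\end{proof}

\begin{Thm}\label{game}
A space with a steerable chain is a JZ-space. Conversely, every chain in a JZ-space has a steerable subsequence.
\end{Thm}

\begin{proof}
Let $(E_k)$ be a steerable chain in $Y$, and let $0\to C(\Delta)\to Z\to Y\to0$ be exact. By (c) there are uniformly bounded linear sections $s_k:E_k\to Z$. Let $s$ be any linear section over $\bigcup E_k$. After a small perturbation of each $s_k$, we may assume that $s_k-s|_k$ takes its values in the locally constant functions. The same is then true of $d_k=s_{k+1}|_k-s_k$.

View $d_k$ as a locally constant map $\Delta\to E_k^*$. For each $t\in\Delta$ the sequence $(d_k(t))$ is a drift, of a size independent of $t$. The responses $\beta_k(t)$ are locally constant in $t$. So they define uniformly bounded operators $\beta_k:E_k\to C(\Delta)$ with $\beta_{k+1}|_k-\beta_k=d_k$. The sections $s_k-\beta_k$ extend one another and are uniformly bounded. Thus the sequence splits.

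Now let $Y$ be a JZ-space with a chain $(F_n)$. Let $K\subset\prod_nB_{F_n^*}$ be the compact set of all infinite drifts of size $1$ for this chain. Formula \eqref{integrate} defines continuous maps $x_n:K\to F_n^*$, where $x_n$ depends only on the first $n-1$ coordinates. Regarded as operators $F_n\to C(K)$, they satisfy the hypothesis of Lemma \ref{cocycle}. So there are a constant $C$ and a linear map $h:\bigcup F_n\to C(K)$ with $\|h|_{F_n}-x_n\|\le C$ for all $n$.

By Lemma \ref{perturb} we may assume that each $hy$ depends on only finitely many coordinates. Choose $n_1<n_2<\cdots$ so that all functions in $h(F_{n_k})$ depend only on the coordinates $n<n_{k+1}$. Put $E_k=F_{n_k}$.

A drift $d=(d_k)$ of size $1$ for $(E_k)$ gives a point of $K$, with $d_k$ in position $n_k$ and zeros elsewhere. Evaluating $x_{n_k}-h|_k$ at this point gives $b_k(d)\in E_k^*$ with
\[
\|b_k(d)\|\le C,\qquad b_{k+1}(d)|_k=b_k(d)+d_k .
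\]
Here $b_k(d)$ depends only on $d_1,\dots,d_k$. It remains to remove the dependence on $d_k$, which we do by delaying the drift.

Put $d_1'=0$, and let $d'_{k+1}\in E_{k+1}^*$ be a norm-preserving extension of $d_k$, chosen as a function of $d_k$ alone. Since
\[
\sum_{j=k}^ld'_j|_k=d'_k+\sum_{j=k}^{l-1}d_j|_k,
\]
the sequence $d'$ is a drift of size $2$. Define $\beta_k=2b_k(d'/2)+d'_k$. This depends only on $d_1,\dots,d_{k-1}$ and has norm at most $2C+1$. Finally,
\[
\beta_{k+1}|_k=2b_k(d'/2)+d'_k+d_k=\beta_k+d_k. \qedhere
\]
\end{proof}

We give one application of each form of the criterion.

\begin{Prop}\label{RNP}
If some chain in $Y$ satisfies the martingale inequality, then $Y$ has the Radon--Nikod\'ym property.
\end{Prop}

\begin{proof}
It suffices to show that every uniformly bounded dyadic martingale $(f_m)$ with $f_0=0$ converges in $L_1(Y)$; see \cite{DU}. Perturbing its differences by summable amounts, we may assume that $f_m$ takes its values in $E_{k_m}$, where $0=k_0<k_1<\cdots$. Put $M_k=f_m$ for $k_m\le k<k_{m+1}$, and slow down the filtration in the same way.

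If $(D_k)$ is as in \eqref{mart}, then $M_l=\sum_{k\le l}\E_lD_k$. Consequently
\[
\E\, d(M_l,E_j)\le\sum_{j<k\le l}\E\|D_k\|\qquad(j<l\le n).
\]
It follows that
\[
\sum_i\E\,d(f_{m_{i+1}},E_{k_{m_i}})\le C\sup_m\E\|f_m\|
\]
for every sequence $m_1<m_2<\cdots$. So, given $\delta>0$, there is a finite-dimensional $F$ with $\E\,d(f_m,F)\le\delta$ for all $m$.

Choose $y_1^*,\dots,y_r^*\in B_{Y^*}$ with $\|y\|\le2\max_i|y_i^*(y)|$ on $F$. Then
\[
\|y\|\le2\max_i|y_i^*(y)|+3d(y,F)\qquad(y\in Y).
\]
The scalar martingales $y_i^*(f_m)$ converge in $L_1$. Hence $\E\|f_m-f_{m'}\|\le7\delta$ for all large $m,m'$.
\end{proof}

\begin{Prop}\label{holder}
Let $(M,d)$ be a separable metric space and let $0<\alpha<1$. Then the Lipschitz-free space over $(M,d^\alpha)$ is a JZ-space.
\end{Prop}

\begin{proof}
We may assume that $M$ is infinite. Put $\rho=d^\alpha$ and $c=2-2^\alpha$. By concavity,
\begin{equation}\label{snow}
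\rho(a,a')+c\rho(p,a')\le\rho(p,a)+\rho(p,a')\quad\text{if }\rho(p,a')\le\rho(p,a).
\end{equation}
Let $p_0,p_1,\dots$ be distinct and dense, with $p_0$ as base point. Let $E_k$ be the free space over $M_k=\{p_0,\dots,p_k\}$. Then $E_k^*$ is the space of $\rho$-Lipschitz functions on $M_k$ vanishing at $p_0$.

Consider drifts of size $c/2$. Given $d_1,\dots,d_{k-1}$, let $U_k$ be the set of possible next terms. It contains $0$. We maintain the condition
\[
\|\beta_k+u\|\le1\qquad(u\in U_k),
\]
starting from $\beta_1=0$.

Once $d_k$ is given, put $g=\beta_k+d_k$ and $p=p_{k+1}$. If $u\in U_{k+1}$ then $d_k+u|_k\in U_k$, so $g+u$ is $1$-Lipschitz on $M_k$. We therefore need only a value $\beta_{k+1}(p)$ lying in all the intervals with center $g(a)+u(a)-u(p)$ and radius $\rho(p,a)$, where $a\in M_k$ and $u\in U_{k+1}$. Take two of these, given by $(a,u)$ and $(a',u')$ with $\rho(p,a')\le\rho(p,a)$. Their centers differ by
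\[
\bigl[(g+u)(a)-(g+u)(a')\bigr]+\bigl[(u-u')(a')-(u-u')(p)\bigr],
\]
which is at most $\rho(a,a')+c\rho(p,a')$ in modulus. By \eqref{snow} the intervals meet pairwise, so they have a common point. Hence the chain is $(2/c)$-steerable.
\end{proof}

\noindent{\it Remark.} For compact $M$ this free space is the dual of a subspace of $c_0$ \cite{K2}, and Theorem \ref{JZ} applies. The proposition removes the compactness assumption.

\section{Bourgain--Delbaen covers}\label{covers}

Let $V$ be a separable space with a chain $(V_k)$, and let $0<\eps\le1$. We define finite sets $\Gamma_k$ and spaces
\[
Z_k=V_k\oplus_\infty\ell_\infty(\Gamma_k),
\]
with norms $\|\cdot\|_k$, together with linear inclusions $Z_k\subset Z_{k+1}$. For $\gamma\in\Gamma_k$ let $e_\gamma^*$ be the corresponding coordinate functional on $Z_k$.

The set $\Gamma_1$ consists of the empty sequence. Suppose $Z_1\subset\dots\subset Z_k$ have been defined. Choose a finite $2^{-k-2}\eps$-net $R_k$ in the ball of radius $\eps$ of $(Z_k,\|\cdot\|_k)^*$, with $0\in R_k$. Let $\Gamma_{k+1}$ be the set of all $(d_1,\dots,d_k)\in R_1\times\dots\times R_k$ such that
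\begin{equation}\label{legal}
\Bigl|\sum_{i=j}^ld_i(z)\Bigr|\le\eps\|z\|_j\qquad(j\le l\le k,\ z\in Z_j).
\end{equation}
Include $Z_k$ in $Z_{k+1}$ by keeping the $V$-coordinate and setting
\begin{equation}\label{BD}
e^*_{(d_1,\dots,d_k)}(z)=e^*_{(d_1,\dots,d_{k-1})}(z)+d_k(z)\qquad(z\in Z_k).
\end{equation}

Since zeros can be appended, the truncation maps $\pi:\Gamma_l\to\Gamma_k$ are onto for $k<l$. For the same reason $\|z\|_l$ increases with $l$. By \eqref{legal} and \eqref{BD},
\begin{equation}\label{near}
|e_\gamma^*(z)-e^*_{\pi\gamma}(z)|\le\eps\|z\|_k\qquad(z\in Z_k,\ \gamma\in\Gamma_l).
\end{equation}
Hence $\|z\|=\lim_l\|z\|_l$ satisfies $\|z\|_k\le\|z\|\le(1+\eps)\|z\|_k$ on $Z_k$.

We let $\mathcal B_\eps(V)$ be the completion of $\bigcup Z_k$ and call it a \emph{Bourgain--Delbaen cover} of $V$. The notation suppresses the choice of the chain and the nets. The $V$-coordinate defines a surjection $q:\mathcal B_\eps(V)\to V$. Its kernel is the closure of $\bigcup\ell_\infty(\Gamma_k)$, which is an $\mathcal L_\infty$-space.

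\begin{Prop}\label{coverJZ}
The chain $(Z_k)$ in $\mathcal B_\eps(V)$ is $(1+4/\eps)$-steerable. In particular, $\mathcal B_\eps(V)$ is a JZ-space.
\end{Prop}

\begin{proof}
Let $(d_k)$ be a drift of size $\eps/4$. Then $|\sum_{i=j}^ld_i(z)|\le\frac\eps2\|z\|_j$ for $z\in Z_j$. Let $\hat d_k\in R_k$ be a nearest point to $d_k$, chosen as a function of $d_k$. For $j\le i$ and $z\in Z_j$,
\[
|(d_i-\hat d_i)(z)|\le2^{-i-2}\eps\|z\|_i\le2^{-i-1}\eps\|z\|_j .
\]
So $(\hat d_k)$ satisfies \eqref{legal}.

Put $\beta'_1=0$, and let $\beta'_{k+1}$ be a norm-preserving extension of $\beta'_k+d_k-\hat d_k$. Then $\|\beta_k'\|\le\eps/4$. By \eqref{BD}, the functionals
\[
\beta_k=e^*_{(\hat d_1,\dots,\hat d_{k-1})}+\beta'_k
\]
satisfy \eqref{rule}. They have norm at most $1+\eps/4$.
\end{proof}

\begin{Prop}\label{splits}
If $(V_k)$ is $C$-steerable and $\eps C\le1$, then $q$ has a linear section of norm at most $1+\eps$.
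\end{Prop}

\begin{proof}
We construct contractive sections $s_k:V_k\to(Z_k,\|\cdot\|_k)$, each extending the previous one. Suppose $s_1,\dots,s_{k-1}$ have been constructed, and let $\gamma=(d_1,\dots,d_{k-1})\in\Gamma_k$. By \eqref{legal}, the sequence $(d_1s_1,\dots,d_{k-1}s_{k-1})$ is a drift of size $\eps$ for $(V_j)$. Let $b_\gamma\in V_k^*$ be the response to it, so that $\|b_\gamma\|\le\eps C\le1$. Define
\[
s_kv=\bigl(v,(b_\gamma(v))_{\gamma\in\Gamma_k}\bigr).
\]
This is a contraction. For $k>1$, rule \eqref{rule} gives
\[
b_\gamma|_{V_{k-1}}=b_{(d_1,\dots,d_{k-2})}+d_{k-1}s_{k-1}.
\]
By \eqref{BD}, this says precisely that $s_k$ extends $s_{k-1}$.
\end{proof}

\section{Perturbations of $C(K)$-spaces}\label{pert}

Throughout this section $\eps=10^{-3}$. We call $X$ a \emph{perturbed $C(K)$-space} if it has a chain $(X_k)$ with the following structure. There are finite sets $S_k$, surjections $S_{k+1}\to S_k$, and linear bijections $x\mapsto x^{(k)}$ from $X_k$ onto $\ell_\infty(S_k)$, such that for $x\in X_k$ and $l>k$,
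\begin{equation}\label{pertdef}
\|x^{(k)}\|_\infty\le\|x\|\le2\|x^{(k)}\|_\infty,\qquad
\|x^{(l)}-x^{(k)}\circ\pi\|_\infty\le\eps\|x^{(k)}\|_\infty .
\end{equation}
Here $\pi:S_l\to S_k$ is the composite surjection. Every subsequence of the chain has the same structure. Without the error term, these conditions describe $C(K)$ for the inverse limit $K$ of the sets $S_k$.

\begin{Thm}\label{BLstable}
There is an isometric predual $L$ of $\ell_1$ which is not isomorphic to a complemented subspace of any perturbed $C(K)$-space.
\end{Thm}

We need some notation. Fix $n$ and $n+1$ members of the chain, relabeled $X_0\subset\dots\subset X_n$. Put $\Omega_k=\{-1,1\}^{\{k+1,\dots,n\}}$ for $0\le k\le n$. We regard functions on $\Omega_k$ as functions on $\Omega_0$ which do not depend on the first $k$ coordinates.

Let $W_{j,k}$ be the space of functions $\Omega_k\to X_j$, normed by its identification with $\ell_\infty(S_j\times\Omega_k)$. Its dual is the space of signed measures on $S_j\times\Omega_k$, with the total variation norm. If $j'\le j$ and $k\le k'$, then
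\[
W_{j',k'}\subset W_{j,k}\subset W:=W_{n,0}.
\]
A measure $\lambda\in W_{j,k}^*$ can be restricted to $W_{j',k'}$. It also has an image $P_{j',k'}\lambda$ under the natural map onto $S_{j'}\times\Omega_{k'}$. By \eqref{pertdef},
\begin{equation}\label{twoways}
\bigl\|\lambda|_{W_{j',k'}}-P_{j',k'}\lambda\bigr\|\le\eps\|\lambda\|.
\end{equation}

The next lemma glues approximately consistent positive measures. Gluing them directly would add up the errors, so we first replace them by nearby measures which are much more consistent.

\begin{Lem}\label{glue}
For each $m\ge2$ there is $N$, depending only on $m$, with the following property. Let $I\subset\{0,\dots,n\}$ have at least $N$ elements. For $j<k$ in $I$, let $\rho_{j,k}$ be a positive measure of mass at most $1$ on $S_j\times\Omega_k$. Suppose that
\[
\|P_{j',k'}\rho_{j,k}-\rho_{j',k'}\|\le2\eps\qquad(j'\le j<k\le k').
\]
Then there are $I'\subset I$ with $|I'|=m$ and a positive measure $G$ of mass at most $1$ on $S_n\times\Omega_0$ such that
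\[
\|P_{j,k}G-\rho_{j,k}\|\le\tfrac1{10}\qquad(j<k\text{ in }I').
\]
\end{Lem}

\begin{proof}
Choose $\delta>0$ so that $\eta=6\delta+4\sqrt\delta$ satisfies $m\eta\le1/200$. Fix an integer $b\ge1/\delta$.

For $j<p<k$ in $I$, let $p^+$ be the successor of $p$ in $I$, and put
\[
\xi_p^{j,k}=\sqrt{P_{j,k}\rho_{p,p^+}}\in\ell_2(S_j\times\Omega_k).
\]
These vectors have norm at most $1$. If $N$ is large, Ramsey's theorem gives a set $H\subset I$ with $m+(m-1)b$ elements and a number $h\in[0,1]$ such that
\[
h\le\langle\xi_p^{j,k},\xi_{p'}^{j,k}\rangle\le h+\delta\qquad(j<p<p'<k\text{ in }H).
\]
Split $H$ as $j_1<B_1<j_2<\dots<B_{m-1}<j_m$, where each block $B_a$ has $b$ elements. Put $I'=\{j_1,\dots,j_m\}$.

For $j<k$ in $I'$ and a block $B$ between them, define
\[
\xi_B^{j,k}=\frac1b\sum_{p\in B}\xi_p^{j,k},\qquad \Phi_B^{j,k}=(\xi_B^{j,k})^2 .
\]
Thus $\Phi_B^{j,k}$ is a positive measure of mass at most $1$. We record four estimates. In two of them we use $\|\xi^2-\zeta^2\|_1\le2\|\xi-\zeta\|_2$, valid in the unit ball of $\ell_2$.

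\begin{enumerate}
\item[(i)] The mass of $\Phi_B^{j,k}$ lies in $[h-\delta,h+2\delta]$. Indeed, in the expansion of $\|\xi_B^{j,k}\|_2^2$ the diagonal terms have total weight $1/b\le\delta$.

\item[(ii)] If $B\ne B'$ both lie between $j$ and $k$, then $\|\Phi_B^{j,k}-\Phi_{B'}^{j,k}\|\le4\sqrt\delta$. Indeed, $\langle\xi_B^{j,k},\xi_{B'}^{j,k}\rangle\ge h$, so (i) gives $\|\xi_B^{j,k}-\xi_{B'}^{j,k}\|_2^2\le4\delta$.

\item[(iii)] If $j'\le j$ and $k\le k'$ in $I'$, then $\|P_{j',k'}\Phi_B^{j,k}-\Phi_B^{j',k'}\|\le3\delta$. Indeed, the function $(t_p)\mapsto\sum_{p,p'}\sqrt{t_pt_{p'}}$ is superadditive by the Cauchy--Schwarz inequality. So $P_{j',k'}\Phi_B^{j,k}\le\Phi_B^{j',k'}$, and (i) applies to both measures.

\item[(iv)] $\|\Phi_B^{j,k}-\rho_{j,k}\|\le2\sqrt{2\eps}$. Indeed, $|\sqrt s-\sqrt t|^2\le|s-t|$, so every $\xi_p^{j,k}$ is within $\sqrt{2\eps}$ of $\sqrt{\rho_{j,k}}$.
\end{enumerate}

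Put $\Phi_a=\Phi_{B_a}^{j_a,j_{a+1}}$ for $1\le a<m$. By (ii) and (iii), the images of $\Phi_a$ and $\Phi_{a+1}$ on $S_{j_a}\times\Omega_{j_{a+2}}$ differ by at most $\eta$.

We now define positive measures $G_a$ on $S_{j_a}\times\Omega_{j_2}$, starting with $G_1=\Phi_1$. To obtain $G_{a+1}$, distribute the mass $G_a(s,\omega)$ over the points $(s',\omega)$ with $\pi s'=s$, in proportion to $\Phi_{a+1}(s',\bar\omega)$. Here $\bar\omega$ is the image of $\omega$ in $\Omega_{j_{a+2}}$. If all these numbers vanish, distribute the mass uniformly.

Then $G_{a+1}$ has image $G_a$. Moreover, one and the same Markov kernel takes $P_{j_a,j_{a+2}}G_a$ to $P_{j_{a+1},j_{a+2}}G_{a+1}$, and takes $P_{j_a,j_{a+2}}\Phi_{a+1}$ to $\Phi_{a+1}$. Therefore
\[
\|P_{j_{a+1},j_{a+2}}G_{a+1}-\Phi_{a+1}\|\le\|P_{j_a,j_{a+1}}G_a-\Phi_a\|+\eta .
\]
Let $G$ be any positive measure on $S_n\times\Omega_0$ with image $G_{m-1}$. It has mass at most $1$, and $\|P_{j_a,j_{a+1}}G-\Phi_a\|\le m\eta$ for all $a$. By (iv) and the hypothesis, for $j<k$ in $I'$ we get
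\[
\|P_{j,k}G-\rho_{j,k}\|\le m\eta+2\sqrt{2\eps}+2\eps<\tfrac1{10}. \qedhere
\]
\end{proof}

A \emph{system} on $I\subset\{0,\dots,n\}$ is a family $\nu=(\nu_{j,k})$ of functionals $\nu_{j,k}\in W_{j,k}^*$, indexed by $j<k$ in $I$, such that $\nu_{j',k'}$ is the restriction of $\nu_{j,k}$ whenever $j'\le j<k\le k'$. We put $\|\nu\|=\max\|\nu_{j,k}\|$. Every $G\in W^*$ defines a system by restriction.

\begin{Lem}\label{global}
For all $m\ge2$ and $s\ge1$ there is $N$, depending only on $m$ and $s$, with the following property. If $\nu$ is a system on $I$ and $|I|\ge N$, then there are $I'\subset I$ with $|I'|=m$ and $G\in W^*$ such that
\[
\|G\|\le4\|\nu\|,\qquad \bigl\|\nu_{j,k}-G|_{W_{j,k}}\bigr\|\le2^{-s}\|\nu\|\quad(j<k\text{ in }I').
\]
\end{Lem}

\begin{proof}
We prove the case $s=1$ with $\|G\|\le2\|\nu\|$. The general case follows by iteration, since subtracting $G$ leaves a system on $I'$.

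Assume $\|\nu\|=1$. By Ramsey's theorem we may assume that all the numbers $\|\nu_{j,k}\|$ lie in an interval of length $\eps$. Let $j'\le j<k\le k'$, and write $\lambda=\nu_{j,k}$, $\lambda'=\nu_{j',k'}$ and $P=P_{j',k'}$. By \eqref{twoways} we have $\|P\lambda-\lambda'\|\le\eps$, and so $\|\lambda\|-\|P\lambda\|\le2\eps$. Now
\[
P(\lambda^+)-(P\lambda)^+=P(\lambda^-)-(P\lambda)^-,
\]
and this is a positive measure of mass $\frac12(\|\lambda\|-\|P\lambda\|)\le\eps$. Hence $\|P(\lambda^\pm)-(\lambda')^\pm\|\le2\eps$.

Thus Lemma \ref{glue} applies to the positive parts and to the negative parts. Apply it to the first, and then to the second on the resulting subset. Let $G$ be the difference of the two measures obtained. Then $\|G\|\le2$, and by \eqref{twoways},
\[
\bigl\|\nu_{j,k}-G|_{W_{j,k}}\bigr\|\le\tfrac2{10}+2\eps<\tfrac12 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{BLstable}]
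Fix $n$. Let $r_1,\dots,r_n$ be the coordinate functions on $\Omega_0$, and let $\E$ be the uniform average over $\Omega_0$. Let $A_k$ denote averaging over the first $k$ coordinates. Consider the tree of finite sequences $t$ of natural numbers of length $|t|\le n$, and write $t^-$ for the predecessor of $t$.

Let $T$ be a nonempty finite set of such sequences which is closed under taking initial segments. Let $L_T$ be the space of families $g=(g_t)$, with $g_t\in\ell_\infty(\Omega_{|t|})$, such that
\[
g_t=A_{|t|}\,g_{t^-}\qquad(t\notin T).
\]
We give it the supremum norm. The values on $T$ are arbitrary and determine the norm, so $L_T$ is isometric to some $\ell_\infty^d$. Let $L^{(n)}$ be the completion of $\bigcup_TL_T$, and put
\[
L=\Bigl(\sum_nL^{(n)}\Bigr)_{c_0}.
\]
This is the closure of an increasing union of spaces $\ell_\infty^d$, so $L^*$ is isometric to an $L_1$-space \cite{LL}. Passing to $g_\emptyset$ and the differences $g_t-A_{|t|}g_{t^-}$ embeds $L^{(n)}$ isomorphically in $c_0$. Hence $L^*$ is separable, and is therefore isometric to $\ell_1$.

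Suppose $L$ is isomorphic to a complemented subspace of a perturbed $C(K)$-space $X$. By Lemma \ref{perturb} there is a constant $\Lambda$ such that for every $n$ we have operators $J:L^{(n)}\to X$ and $\Pi:X\to L^{(n)}$ with
\[
\|J\|,\|\Pi\|\le\Lambda,\qquad \|\Pi J-\operatorname{Id}\|\le\tfrac12,
\]
and with the following further properties. The operator $J$ maps each $L_T$ into a member of the chain of $X$, and $\Pi$ maps each member of the chain into some $L_T$.

We choose inductively a branch $\emptyset=t_0,t_1,\dots,t_n$ of the tree and members $X_0\subset\dots\subset X_n$ of the chain. Suppose $t_j$ has been chosen. For $j<k<n$, let $u_{j,k}$ be the family which equals $r_{k+1}$ at every node of length at most $k$ extending $t_j$ (including $t_j$), and vanishes at all other nodes. It belongs to $L_{\{t_0,\dots,t_j\}}$. Choose $X_j$ to contain all the vectors $Ju_{j,k}$. Then, if $j<n$, take $T$ with $\Pi X_j\subset L_T$ and choose a successor $t_{j+1}\notin T$ of $t_j$. This ensures that
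\begin{equation}\label{harm}
(\Pi x)_{t_k}=A_k(\Pi x)_{t_j}\qquad(x\in X_j,\ j\le k).
\end{equation}

For $0\le j<k<n$ and $F\in W_{j,k}$ define
\[
\nu_{j,k}(F)=\E_\omega\bigl[(\Pi F(\omega))_{t_k}(\omega)\bigr].
\]
Let $j'\le j<k\le k'$, and let $F=g\otimes x$ with $g\in\ell_\infty(\Omega_{k'})$ and $x\in X_{j'}$. By \eqref{harm},
\[
\nu_{j,k}(F)=\E\bigl[g\,(\Pi x)_{t_{j'}}\bigr]=\nu_{j',k'}(F).
\]
So $\nu$ is a system on $\{0,\dots,n-1\}$, and $\|\nu\|\le2\Lambda$.

Put $F_{j,k}=r_{k+1}\otimes Ju_{j,k}\in W_{j,k}$. It has norm at most $\Lambda$, and
\[
\nu_{j,k}(F_{j,k})=\E\bigl[r_{k+1}(\Pi Ju_{j,k})_{t_k}\bigr]\ge\tfrac12 .
\]
Choose $s$ with $2^{-s}\cdot2\Lambda^2\le\frac14$, and choose $m>32\Lambda^2$. If $n$ is large enough, Lemma \ref{global} gives indices $j_1<k_1<\dots<j_m<k_m$ and $G\in W^*$ such that
\[
\|G\|\le8\Lambda,\qquad G(F_{j_a,k_a})\ge\tfrac14\quad(1\le a\le m).
\]
The families $u_{j_a,k_a}$ are supported on disjoint sets of nodes. Hence $\sum_aF_{j_a,k_a}$ has norm at most $\Lambda$ in $W$. It follows that $m/4\le8\Lambda^2$, which is a contradiction.
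\end{proof}

\section{The extension property}\label{EP}

We can now state the characterization.

\begin{Thm}\label{main}
Let $E$ be a closed subspace of $\ell_1$ and let $Y=\ell_1/E$. The following are equivalent:
\begin{enumerate}
\item[(i)] $(E,\ell_1)$ has (EP).
\item[(ii)] $Y$ has a steerable chain.
\item[(iii)] $Y$ has a chain which satisfies the martingale inequality \eqref{mart}.
\item[(iv)] $Y$ is isomorphic to a complemented subspace of $\mathcal B_\eps(V)$ for some separable $V$ and some $0<\eps\le1$.
\end{enumerate}
In {\rm(iv)} one may take $V=Y$, with a suitable chain, and any sufficiently small $\eps$.
\end{Thm}

\begin{proof}
Conditions (i), (ii) and (iii) are equivalent by Theorem \ref{game} and Proposition \ref{duality}. Proposition \ref{splits} shows that (ii) implies (iv) with $V=Y$. Finally, (iv) implies (i) by Proposition \ref{coverJZ} and fact (b).
\end{proof}

\begin{Cor}\label{notsuff}
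If $(E,\ell_1)$ has (EP), then $\ell_1/E$ has the Radon--Nikod\'ym property. There is a subspace $E$ of $\ell_1$ which fails (EP) although $\ell_1/E$ has the very strong Schur property.
\end{Cor}

\begin{proof}
The first statement follows from Proposition \ref{RNP}. Bourgain and Rosenthal \cite{BR} constructed a subspace of $L_1$ with the strong Schur property which fails the Radon--Nikod\'ym property. By \cite[Section 4]{K1}, it has the very strong Schur property. Represent it as $\ell_1/E$.
\end{proof}

\begin{Thm}\label{separation}
There is a closed subspace $E$ of $\ell_1$ such that $(E,\ell_1)$ has (EP), but some bounded operator from $E$ into an isometric predual of $\ell_1$ has no bounded extension to $\ell_1$.
\end{Thm}

\begin{proof}
Embed the space $L$ of Theorem \ref{BLstable} isometrically in $C(\Delta)$, and let $Q:C(\Delta)\to V=C(\Delta)/L$ be the quotient map. Let $\mathcal P_k$ be the $k$th dyadic partition of $\Delta$, and let $C_k=\ell_\infty(\mathcal P_k)\subset C(\Delta)$. Form $Z=\mathcal B_\eps(V)$ using the chain $V_k=QC_k$ and $\eps=10^{-3}$.

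As in Salce's lemma \cite{S}, consider the pull-back
\[
X=\{(c,z)\in C(\Delta)\oplus_\infty Z:\ Qc=qz\}.
\]
The second coordinate gives an exact sequence
\begin{equation}\label{seq}
0\to L\to X\to Z\to0 .
\end{equation}
Put
\[
X_k=\{(c,(Qc,f)):\ c\in C_k,\ f\in\ell_\infty(\Gamma_k)\}.
\]
These subspaces increase with $k$. To see that their union is dense, approximate $(c,z)\in X$ by $(c',(v,f))$ with $c'\in C_k$ and $(v,f)\in Z_k$. Then $v$ is close to $Qc'$, and replacing $v$ by $Qc'$ changes the vector by at most $(1+\eps)\|v-Qc'\|$.

Identify $X_k$ with $\ell_\infty(\mathcal P_k\sqcup\Gamma_k)$ by means of the pair $(c,f)$. Since $\|(Qc,f)\|_k\le\max(\|c\|,\|f\|)$, estimate \eqref{near} gives \eqref{pertdef}. Thus $X$ is a perturbed $C(K)$-space. By Theorem \ref{BLstable}, the sequence \eqref{seq} does not split.

On the other hand, $Z$ is a JZ-space by Proposition \ref{coverJZ}. Write $Z\cong\ell_1/E$ and apply fact (a).
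\end{proof}

\begin{Cor}
There is a JZ-space which cannot be obtained from duals of subspaces of $c_0$ by finitely many operations of forming twisted sums and passing to complemented subspaces.
\end{Cor}

\begin{proof}
By \cite{CMS}, every operator from a weak$^*$-closed subspace of $\ell_1$ into an $\mathcal L_\infty$-space extends to $\ell_1$. By (a) and (b), every space $Y$ obtained in the stated way satisfies $\Ext(Y,L)=0$. The space $Z$ in the last proof does not.
\end{proof}

\noindent{\it Remark.} Theorem \ref{separation} shows that the separable spaces $Y$ with $\Ext(Y,X)=0$ for all isometric $L_1$-preduals $X$ form a proper subclass of the JZ-spaces. We have not identified this subclass. In particular, we do not know whether for each such $Y$ there is $\lambda>1$ with $\Ext(Y,X)=0$ for all $\mathcal L_{\infty,\lambda}$-spaces $X$.

\begin{thebibliography}{99}

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{A predual of $l_1$ which is not isomorphic to a $C(K)$ space}, Israel J. Math. 13 (1972), 246--254.

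\bibitem{BD} J. Bourgain and F. Delbaen, \emph{A class of special $\mathcal L_\infty$ spaces}, Acta Math. 145 (1980), 155--176.

\bibitem{BP} J. Bourgain and G. Pisier, \emph{A construction of $\mathcal L_\infty$-spaces and related Banach spaces}, Bol. Soc. Brasil. Mat. 14 (1983), 109--123.

\bibitem{BR} J. Bourgain and H. P. Rosenthal, \emph{Martingales valued in certain subspaces of $L^1$}, Israel J. Math. 37 (1980), 54--75.

\bibitem{CC} F. Cabello S\'anchez and J. M. F. Castillo, \emph{Homological methods in Banach space theory}, Cambridge University Press, 2023.

\bibitem{CCKY} F. Cabello S\'anchez, J. M. F. Castillo, N. J. Kalton and D. T. Yost, \emph{Twisted sums with $C(K)$ spaces}, Trans. Amer. Math. Soc. 355 (2003), 4523--4541.

\bibitem{CM} J. M. F. Castillo and Y. Moreno, \emph{Extensions by spaces of continuous functions}, Proc. Amer. Math. Soc. 136 (2008); arXiv:math/0410256.

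\bibitem{CMS} J. M. F. Castillo, Y. Moreno and J. Su\'arez, \emph{On Lindenstrauss--Pe{\l}czy\'nski spaces}, Studia Math. 174 (2006); arXiv:math/0502081.

\bibitem{DU} J. Diestel and J. J. Uhl, \emph{Vector measures}, Amer. Math. Soc., 1977.

\bibitem{JZ} W. B. Johnson and M. Zippin, \emph{Extension of operators from weak$^*$-closed subspaces of $\ell_1$ into $C(K)$ spaces}, Studia Math. 117 (1995), 43--55.

\bibitem{K1} N. J. Kalton, \emph{On subspaces of $c_0$ and extension of operators into $C(K)$-spaces}, Q. J. Math. 52 (2001); arXiv:math/9911144.

\bibitem{K2} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. 55 (2004), 171--217.

\bibitem{K3} N. J. Kalton, \emph{Extension of linear operators and Lipschitz maps into $\mathcal C(K)$-spaces}, New York J. Math. 13 (2007), 317--381.

\bibitem{LL} A. J. Lazar and J. Lindenstrauss, \emph{Banach spaces whose duals are $L_1$ spaces and their representing matrices}, Acta Math. 126 (1971), 165--193.

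\bibitem{S} L. Salce, \emph{Cotorsion theories for abelian groups}, Symposia Math. 23 (1979), 11--32.

\bibitem{Z} M. Zippin, \emph{A global approach to certain operator extension problems}, Lecture Notes in Math. 1470, Springer, 1991, 78--84.

\end{thebibliography}

\end{document}
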